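\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BB}[1]{\mathbb{#1}}
\newcommand{\pic}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\proj}{\mathrm{Pr}}
\DeclareMathOperator{\tr}{tr}

\title{Turing instability for two interacting Ising lines:\\
a short proof of the non-equilibrium fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Capanna and Soprano-Loto showed that, for two coupled lines of Ising spins in the regime of
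unimodular Turing instability, the rescaled Fourier modes have Gaussian limits at logarithmic times.
We give a short proof that uses only computations with the generator.
It covers every diverging time whose distance to the critical time also diverges,
so their theorem on pattern formation near the critical time follows at once.
We also shorten and extend their analysis of linear stability.
\end{abstract}

\section{Introduction}

We return to the particle system defined by Capanna and Soprano-Loto in \cite{CSL17a}.
Two rings of $\gamma^{-1}$ Ising spins follow Glauber dynamics, with inverse temperatures
$\beta_1,\beta_2$ and Kac potentials $\phi_1,\phi_2$.
A spin of line $i$ also feels the spin that faces it in line $i':=3-i$,
with coupling $\lambda_1=\lambda$ or $\lambda_2=-\lambda$.
The hydrodynamic equations are
\begin{align}\label{hydro}
\partial_t u_i=-u_i+\frac{1+u_{i'}}{2}\tanh\big(\beta_i(u_i*\phi_i+\lambda_i)\big)
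+\frac{1-u_{i'}}{2}\tanh\big(\beta_i(u_i*\phi_i-\lambda_i)\big),\quad i=1,2.
\end{align}
In \cite{CSL17b}, the same authors show that the null solution can be unstable in the sense of
Turing \cite{Tur52}, and they describe how the particle system leaves it.
Earlier escape problems of this kind appear in \cite{DPPV94,DOPT96} for spin systems
and in \cite{Tur07} for jump processes near a saddle point.

This article has two aims:
\begin{enumerate}
\item to give a simple proof of the main result of \cite{CSL17b},
the Gaussian limit of the Fourier modes (Theorem \ref{main});
\item to recover with little extra work its results on pattern formation
(Corollary \ref{wave} and Theorem \ref{critical}) and on linear stability (Theorem \ref{linear}).
\end{enumerate}

The only earlier proof of the Gaussian limit that we know is the one in \cite{CSL17b}.
It compares the process with a linearized one, by a stopping time argument with a frequency cutoff
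and maximal inequalities for stochastic convolutions.
It then uses the hydrodynamic limit, a martingale central limit theorem,
and the asymptotic independence of the initial and dynamical noises.
A second stopping time argument handles the times close to the critical one.
We replace all of this by two steps, in which $\mu$ denotes the unstable eigenvalue.
\begin{enumerate}
\item A weighted sum $Q$ of the squared modes satisfies $\BB E\,Q(t)\le C\gamma e^{2\mu t}$
at \emph{all} times.
This is the main point.
The generator applied to $Q$ produces a term of order $Q^{3/2}$,
and this term disappears when $Q$ is replaced by a suitable concave function of $Q$.
\item Given this bound, the characteristic function of the rescaled field solves
a scalar linear differential equation, up to a small error.
\end{enumerate}

The expansion \eqref{drift} of the drift is a version of \cite[Lemma 3.2]{CSL17b},
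and the role of the correlation between the lines was identified in \cite{CSL17a,CSL17b};
we prove what we need of both.
The other tools are classical.
Norms adapted to a matrix go back to Lyapunov (see \cite{BBL25} for their use with jump processes
near a stable point).
The concave function is the substitution that linearizes a Bernoulli equation.
Test functions that follow the backward linearized flow are standard in fluctuation theory \cite{HS78},
as is the use of the generator on characteristic functions \cite{Kur71}.
From probability theory we take only Kolmogorov's equation for finite chains
and L\'evy's continuity theorem.

\section{Definitions and statement of the results}

Let $\BB T=\BB R/\BB Z$, let $\gamma^{-1}\ge3$ be an integer,
and let $\Lambda_\gamma=\{0,\dots,\gamma^{-1}-1\}$.
Write $\ii=\sqrt{-1}$, $F^{(k)}(r)=e^{2\pi\ii kr}$ and $\hat G^{(k)}=\int_{\BB T}G\,F^{(-k)}$.
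We use the bilinear pairings
\begin{align*}
\pic{f,G}_\gamma=\gamma\sum_{x\in\Lambda_\gamma}f(x)\cdot G(\gamma x),\qquad
\pic{H,G}=\int_{\BB T}H(r)\cdot G(r)\,dr,
\end{align*}
where the dot is the product of scalars or, in $\BB C^2$, the form $z\cdot z'=z_1z_1'+z_2z_2'$.
The Euclidean norm and its operator norm are denoted by $\norm{\cdot}$.

The macroscopic parameters are positive numbers $\beta_1,\beta_2,\tau_1,\tau_2,\lambda$.
The potential $\phi_i$ is the periodized centered Gaussian density of variance $\tau_i$,
so $\hat\phi_i^{(k)}=e^{-\tilde\tau_ik^2}$ with $\tilde\tau_i=2\pi^2\tau_i$.
For a configuration $\sigma=(\sigma_1,\sigma_2)$, with $\sigma_i\in\{-1,1\}^{\Lambda_\gamma}$, put
\begin{align*}
h_i(x)=\gamma\sum_{y\in\Lambda_\gamma}\phi_i(\gamma x-\gamma y)\sigma_i(y),\qquad
m_i(x)=\tanh\big(\beta_ih_i(x)+\beta_i\lambda_i\sigma_{i'}(x)\big).
\end{align*}
The process $\sigma(t)$ starts from independent uniform spins and has generator
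\begin{align*}
Lf(\sigma)=\sum_{i,x}R_i(x)\big[f(\sigma^{i,x})-f(\sigma)\big],\qquad
R_i(x)=\frac{1-\sigma_i(x)m_i(x)}{2},
\end{align*}
where $\sigma^{i,x}$ is $\sigma$ with the spin $\sigma_i(x)$ reversed.
These are the rates of \cite{CSL17b}, since $e^{\mp u}/(2\cosh u)=(1\mp\tanh u)/2$.
The dependence on $\gamma$ is left implicit.
For a function $f$ of the configuration, $f(t)$ means $f(\sigma(t))$.

\subsection{Linear stability and Turing instability}

Set $c_i=\tanh(\beta_i\lambda_i)$ and $\alpha_i=\beta_i/\cosh^2(\beta_i\lambda)$,
and note that $c_2<0<c_1$.
The linearization of \eqref{hydro} at zero acts on the $k$-th Fourier mode through the real matrix
\begin{align*}
A^{(k)}=A^{(-k)}=\begin{pmatrix}
-1+\alpha_1\hat\phi_1^{(k)}&c_1\\[3pt]
c_2&-1+\alpha_2\hat\phi_2^{(k)}
\end{pmatrix}.
\end{align*}

\begin{definition}
Mode $k$ is stable if both eigenvalues of $A^{(k)}$ have negative real part,
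and unstable if one of them has positive real part.
Turing instability means that mode $0$ is stable and some other mode is unstable.
It is unimodular if modes $\pm1$ are unstable and all the others are stable.
\end{definition}

A mode is stable exactly when its matrix has negative trace and positive determinant,
and it is unstable when the determinant is negative.
Unimodular Turing instability therefore holds if
\begin{align}\label{H}
\det A^{(1)}<0\qquad\text{and}\qquad \tr A^{(k)}<0<\det A^{(k)}\quad\text{for all }k\ne\pm1.
\end{align}

\begin{theorem}\label{linear}\
\begin{enumerate}
\item[(i)] If there is Turing instability, then $\alpha_{i'}<1<\alpha_i$ and $\tau_i<\tau_{i'}$
for some $i\in\{1,2\}$.
\item[(ii)] If $\beta_2<1<\beta_1$ and $\beta_1+\beta_2<2$,
then \eqref{H} holds for some $\lambda,\tau_1,\tau_2$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.4]{CSL17b},
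where unimodularity is obtained only for $\beta_2$ close to $1$.

\subsection{Microscopic instability: fluctuations out of equilibrium}

In this subsection we assume \eqref{H}, which is the hypothesis of \cite{CSL17b}.
Then $A^{(1)}$ has real eigenvalues $\mu>0>\mu_2$.
Let $\proj_1$ and $\proj_2$ be the corresponding spectral projections, which are real matrices.
The Fourier modes of a configuration and the relevant times are
\begin{align*}
X^{(k)}=\gamma\sum_{x\in\Lambda_\gamma}\sigma(x)e^{-2\pi\ii k\gamma x}\in\BB C^2,\qquad
t_c=\frac{1}{2\mu}\log\gamma^{-1},\qquad t_\theta=\theta t_c.
\end{align*}
Let $U$ and $V$ be random vectors in $\BB C^2$ whose eight real coordinates are independent
centered Gaussian variables.
The real and imaginary parts of $U_i$ have variance $\frac12$, and those of $V_i$ have variance
\begin{align}\label{var}
w_i=\frac{1}{2\mu}-\frac{c_i(c_1+c_2)}{4\mu(\mu+1)}.
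\end{align}
Define the random wave $\Xi:\BB T\to\BB R^2$ by
$\Xi(r)=2\R\big[e^{2\pi\ii r}\,\proj_1(U+V)\big]$.

\begin{theorem}\label{main}
Let $\gamma$ and $t$ vary so that $t\to\infty$ and $t_c-t\to\infty$. Then, in distribution,
\begin{align}\label{limit}
\gamma^{-\frac12}e^{-\mu t}X^{(k)}(t)\longrightarrow
\begin{cases}
\proj_1(U+V)&\text{if }k=\pm1,\\
0&\text{if }k\ne\pm1.
\end{cases}
\end{align}
In particular, this is the limit of $\gamma^{\frac\theta2-\frac12}X^{(k)}(t_\theta)$ as $\gamma\to0$,
for each $\theta\in(0,1)$.
Moreover, for each $G\in C^\infty(\BB T,\BB R^2)$ there is a constant $C$ such that,
for all $\gamma$ and all $t\ge0$,
\begin{align}\label{rate}
\Big|\BB E\exp\Big(\ii\gamma^{-\frac12}e^{-\mu t}\pic{\sigma(t),G}_\gamma\Big)
-\BB E\exp\big(\ii\pic{\Xi,G}\big)\Big|
\le C\big(\gamma^{\frac12}e^{\mu t}+e^{-\mu t}\big).
\end{align}
\end{theorem}

The case $t=t_\theta$ is \cite[Theorem 2.5]{CSL17b}, with one constant corrected.
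The variances printed there are $2\pi$ times ours, because the integrals of $\cos^2(2\pi r)$ and
$\sin^2(2\pi r)$ over $[0,1]$ are evaluated there as $\pi$ instead of $\frac12$.

The next two statements are \cite[Corollary 2.6 and Theorem 2.7]{CSL17b}.
The first identifies the pattern.
The second shows that its size is of order one when $t_c-t$ is a large constant.

\begin{corollary}\label{wave}
Let $\theta\in(0,1)$, $i\in\{1,2\}$ and $G\in C^\infty(\BB T,\BB R)$.
As $\gamma\to0$, the variable $\gamma^{\frac\theta2-\frac12}\pic{\sigma_i(t_\theta),G}_\gamma$
tends in distribution to $\pic{\sqrt{B_i}\sin(2\pi\,\cdot+\Phi_i),G}$.
Here $B_i$ is exponential (hence gamma), $\Phi_i$ is uniform on $[0,2\pi)$,
and the two are independent.
\end{corollary}

\begin{theorem}\label{critical}
With $T_\delta=\frac1{2\mu}\log\delta^{-1}$ and $k=\pm1$, we have
\begin{align*}
\lim_{\delta\to0}\ \liminf_{\gamma\to0}\ \BB P\big(\norm{X^{(k)}(t_c-T_\delta)}>\delta\big)=1.
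\end{align*}
\end{theorem}

\section{Proofs}

The constants $C$, and those implied by $O(\cdot)$, may change from line to line.
They depend only on the macroscopic parameters and, in Step 2, on $G$.
In particular, they are uniform in $\gamma$, $k$, the time, the site and the configuration.

\subsection{Proof of Theorem \ref{main}}

We use two facts about $L$.
The first is Kolmogorov's equation
$\frac{d}{ds}\BB Ef(s,\sigma(s))=\BB E[(\partial_s+L)f(s,\sigma(s))]$,
valid for $f$ continuously differentiable in $s$.
The second concerns a function $Y$ with values in an inner product space.
If each flip changes $Y$ by $O(\gamma)$, then
\begin{align}\label{square}
L|Y|^2=2\R(Y,LY)+\sum_{i,x}R_i(x)\,|Y(\sigma^{i,x})-Y(\sigma)|^2=2\R(Y,LY)+O(\gamma).
\end{align}

Lemma \ref{norms} in the Appendix, an elementary statement on $2\times2$ matrices,
provides inner products $(\cdot,\cdot)_k$ on $\BB C^2$.
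Their norms $|\cdot|_k$ are uniformly equivalent to $\norm{\cdot}$,
and $\R(z,A^{(k)}z)_k\le\mu|z|_k^2$.
We measure the distance to equilibrium by
\begin{align*}
Q=\sum_{k\in\BB Z}2^{-|k|}\,|X^{(k)}|_k^2.
\end{align*}
Since $|X_i^{(k)}|\le1$, we have $Q\le C$.
The Cauchy--Schwarz inequality applied to $h_i(x)=\sum_k\hat\phi_i^{(k)}X_i^{(k)}F^{(k)}(\gamma x)$
gives $h_i^2\le CQ$.
We expand $\tanh$ around $\beta_i\lambda_i\sigma_{i'}(x)$.
As $\tanh$ is odd and $\tanh'$ is even,
\begin{align}\label{taylor}
m_i=c_i\sigma_{i'}+\alpha_ih_i+O(Q)=c_i\sigma_{i'}+O(\sqrt Q).
\end{align}
The function $\phi_iF^{(-k)}$ has Lipschitz constant $O(1+|k|)$, so
\begin{align*}
\pic{h_i,F^{(-k)}}_\gamma=X_i^{(k)}\,\gamma\sum_x\phi_i(\gamma x)F^{(-k)}(\gamma x)
=\hat\phi_i^{(k)}X_i^{(k)}+O\big(\gamma(1+|k|)\big).
\end{align*}
Finally, $L\sigma_i(x)=-\sigma_i(x)+m_i(x)$. Together these give
\begin{align}\label{drift}
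LX^{(k)}=A^{(k)}X^{(k)}+O\big(Q+\gamma(1+|k|)\big).
\end{align}
In Step 1 we bound $Q$ and deduce a law of large numbers for the rates.
In Step 2 we compute the characteristic function.

\subsubsection*{Step 1}

\begin{proposition}\label{moment}
For all $t\ge0$, $\BB E\,Q(t)\le C\gamma e^{2\mu t}$.
\end{proposition}

\begin{proof}
By \eqref{square} and \eqref{drift},
\begin{align*}
L|X^{(k)}|_k^2\le2\mu|X^{(k)}|_k^2+C|X^{(k)}|_k\,Q+C\gamma(1+|k|).
\end{align*}
Sum with the weights $2^{-|k|}$, and use $\sum_k2^{-|k|}|X^{(k)}|_k\le\sqrt{3Q}$.
For some constant $K>0$ we get
\begin{align*}
LQ\le2\mu Q\big(1+K\sqrt Q\big)+C\gamma.
\end{align*}
For $q\ge0$, let
\begin{align*}
\psi(q)=\frac{q}{(1+K\sqrt q)^2},\qquad\text{so that}\qquad\psi'(q)=\frac1{(1+K\sqrt q)^3}.
\end{align*}
Thus $\psi$ is concave, $0<\psi'\le1$, and $q(1+K\sqrt q)\psi'(q)=\psi(q)$.
Applying concavity to each flip, we obtain
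\begin{align*}
L\psi(Q)\le\psi'(Q)\,LQ\le2\mu\psi(Q)+C\gamma.
\end{align*}
At time zero $\BB E|X_i^{(k)}(0)|^2=\gamma$, so $\BB E\,\psi(Q(0))\le\BB E\,Q(0)\le C\gamma$.
Gr\"onwall's inequality now gives $\BB E\,\psi(Q(t))\le C\gamma e^{2\mu t}$.
To finish, note that $Q\le C\psi(Q)$ because $Q$ is bounded.
\end{proof}

The rates also depend on the correlation $\eta(x)=\sigma_1(x)\sigma_2(x)$.
We compare it with $v(t)=\frac12(c_1+c_2)(1-e^{-2t})$,
the solution of $v'=-2v+c_1+c_2$ with $v(0)=0$.

\begin{lemma}\label{rates}
For every bounded $f:\BB T\to\BB R$, $i\in\{1,2\}$ and $t\ge0$,
\begin{align*}
\BB E\big|\pic{2R_i,f}_\gamma(t)-(1-c_iv(t))\pic{1,f}_\gamma\big|
\le C\norm{f}_\infty\,\gamma^{\frac12}e^{\mu t}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\norm f_\infty=1$. Let $D=\pic{\eta-v(t),f}_\gamma$.
Spins flip one at a time, so \eqref{taylor} gives
\begin{align*}
L\eta=\sigma_2L\sigma_1+\sigma_1L\sigma_2=-2\eta+c_1+c_2+O(\sqrt Q).
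\end{align*}
Hence $(\partial_t+L)D=-2D+O(\sqrt Q)$ and, by \eqref{square},
\begin{align*}
(\partial_t+L)D^2\le-4D^2+C|D|\sqrt Q+C\gamma\le C(Q+\gamma).
\end{align*}
Since $\BB E\,D(0)^2\le\gamma$, integration and Proposition \ref{moment} yield
$\BB E\,D(t)^2\le C\gamma e^{2\mu t}$.
By \eqref{taylor} we also have $2R_i=1-c_i\eta+O(\sqrt Q)$.
The difference in the statement is therefore $-c_iD+O(\sqrt Q)$,
whose second moment is at most $C\gamma e^{2\mu t}$.
\end{proof}

\subsubsection*{Step 2}

Fix $t\ge0$ and $G\in C^\infty(\BB T,\BB R^2)$, so that $\sum_k(1+|k|)\norm{\hat G^{(k)}}<\infty$.
For $s\in[0,t]$, define
\begin{align*}
g_s=e^{-\mu t}\sum_{k\in\BB Z}\big(e^{(t-s)A^{(k)}}\big)^{\top}\hat G^{(k)}F^{(k)},\qquad
p=\sum_{k=\pm1}\proj_1^{\top}\hat G^{(k)}F^{(k)}.
\end{align*}
These functions take values in $\BB R^2$, because the matrices are real and even in $k$.
By the last estimate of Lemma \ref{norms}, uniformly on $\BB T$,
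\begin{align}\label{g}
g_s=e^{-\mu s}p+O(e^{-\mu t})=O(e^{-\mu s}),\qquad
g_{s,i}^2=e^{-2\mu s}p_i^2+O(e^{-\mu s-\mu t}).
\end{align}
Also $\pic{1,p_i^2}_\gamma=\int_{\BB T}p_i^2$,
as $p_i^2$ is a trigonometric polynomial of degree at most $2<\gamma^{-1}$.
Put
\begin{align*}
Z_s(\sigma)=\gamma^{-\frac12}\pic{\sigma,g_s}_\gamma
=\gamma^{-\frac12}e^{-\mu t}\sum_{k\in\BB Z}\hat G^{(-k)}\cdot e^{(t-s)A^{(k)}}X^{(k)},\qquad
\chi(s)=\BB E\,e^{\ii Z_s(\sigma(s))}.
\end{align*}
The first expectation in \eqref{rate} is $\chi(t)$.

In $(\partial_s+L)Z_s$, the time derivative cancels the linear term of \eqref{drift}.
Since $\norm{e^{(t-s)A^{(k)}}}\le Ce^{\mu(t-s)}$, what remains is
\begin{align*}
(\partial_s+L)Z_s=O\big(\gamma^{-\frac12}e^{-\mu s}(Q+\gamma)\big).
\end{align*}
The flip of $\sigma_i(x)$ changes $Z_s$ by $\Delta=-2\gamma^{\frac12}\sigma_i(x)g_{s,i}(\gamma x)$.
Using $e^{\ii\Delta}-1=\ii\Delta-\frac12\Delta^2+O(\gamma^{\frac32})$
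for each of the $2\gamma^{-1}$ flips, and then \eqref{g}, we get
\begin{align*}
e^{-\ii Z_s}(\partial_s+L)e^{\ii Z_s}
&=\ii(\partial_s+L)Z_s-\sum_i\pic{2R_i,g_{s,i}^2}_\gamma+O(\gamma^{\frac12})\\
&=-e^{-2\mu s}\sum_i\pic{2R_i,p_i^2}_\gamma
+O\big(\gamma^{-\frac12}e^{-\mu s}Q+\gamma^{\frac12}+e^{-\mu s-\mu t}\big).
\end{align*}
Multiply by $e^{\ii Z_s}$, which has modulus one, and take expectations.
By Proposition \ref{moment} and Lemma \ref{rates},
\begin{align}\label{ode}
\chi'(s)=-\kappa(s)\chi(s)+O\big(\gamma^{\frac12}e^{\mu s}+e^{-\mu s-\mu t}\big),\qquad
\kappa(s):=e^{-2\mu s}\sum_i\big(1-c_iv(s)\big)\int_{\BB T}p_i^2.
\end{align}
Here $0\le\kappa(s)\le Ce^{-2\mu s}$, because $|c_iv|\le1$.
For the initial value we use the independence of the spins,
the bound $|\cos u-e^{-u^2/2}|\le Cu^4$ on each factor, and \eqref{g}:
\begin{align*}
\chi(0)=\prod_{i,x}\cos\big(\gamma^{\frac12}g_{0,i}(\gamma x)\big)
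=\exp\Big(-\frac12\sum_i\int_{\BB T}p_i^2\Big)+O(\gamma+e^{-\mu t}).
\end{align*}
A direct integration gives $\int_0^\infty e^{-2\mu s}(1-c_iv(s))\,ds=w_i$,
with $w_i$ as in \eqref{var}.
Solving \eqref{ode}, and using $\int_t^\infty\kappa=O(e^{-2\mu t})$, we conclude that
\begin{align}\label{solved}
\chi(t)=\exp\Big(-\sum_i\big(\tfrac12+w_i\big)\int_{\BB T}p_i^2\Big)
+O\big(\gamma^{\frac12}e^{\mu t}+e^{-\mu t}\big).
\end{align}
On the other hand, $\pic{\Xi,G}=2\R\big[\hat p^{(-1)}\cdot(U+V)\big]$
is a centered Gaussian variable with variance
\begin{align*}
4\sum_i\big(\tfrac12+w_i\big)|\hat p_i^{(-1)}|^2=2\sum_i\big(\tfrac12+w_i\big)\int_{\BB T}p_i^2.
\end{align*}
So \eqref{solved} is exactly \eqref{rate}.

It remains to deduce \eqref{limit}.
The right-hand side of \eqref{rate} equals $C(e^{-\mu(t_c-t)}+e^{-\mu t})$, which tends to zero.
For $\xi\in\BB C^2$, take $G=\R[\xi F^{(-k)}]$.
Then $\pic{\sigma,G}_\gamma=\R[\xi\cdot X^{(k)}]$ and $\pic{\Xi,G}=\R[\xi\cdot\hat\Xi^{(k)}]$.
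By L\'evy's continuity theorem,
$\gamma^{-\frac12}e^{-\mu t}X^{(k)}(t)$ converges in distribution to $\hat\Xi^{(k)}$.
This coefficient is $0$ for $k\ne\pm1$, is $\proj_1(U+V)$ for $k=1$,
and is the complex conjugate of the latter, which has the same law, for $k=-1$.\qed

\subsection{Proof of Theorem \ref{critical}}

Suppose the statement fails.
Then there are $\varepsilon>0$, $\delta_n\to0$ and $\gamma_n\le\delta_n^2$ such that,
for $\gamma=\gamma_n$ and $t=t_c-T_{\delta_n}$,
\begin{align}\label{contra}
\BB P\big(\delta_n^{-\frac12}\norm{X^{(k)}(t)}\le\delta_n^{\frac12}\big)\ge\varepsilon.
\end{align}
Both $t$ and $t_c-t$ are at least $T_{\delta_n}$, which diverges,
and $\gamma^{-\frac12}e^{-\mu t}=\delta_n^{-\frac12}$.
By Theorem \ref{main}, $\delta_n^{-\frac12}X^{(k)}(t)$ converges in distribution to $\proj_1(U+V)$.
This vector is almost surely nonzero, since $U+V$ has a density and $\proj_1\ne0$.
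That contradicts \eqref{contra}.\qed

\subsection{Proof of Corollary \ref{wave}}

Apply \eqref{rate} to the test functions whose $i$-th coordinate is a real multiple of $G$
and whose other coordinate is zero.
The limit in distribution is then $\pic{\Xi_i,G}$.
If $\zeta_i$ is the $i$-th coordinate of $\proj_1(U+V)$, we have
$\Xi_i(r)=2|\zeta_i|\sin(2\pi r+\arg\zeta_i+\frac\pi2)$.
As $c_1c_2\ne0$, no eigenvector of $A^{(1)}$ has a zero coordinate,
so no row of the real matrix $\proj_1$ vanishes.
The real and imaginary parts of $\zeta_i$ are therefore independent centered Gaussian variables
with the same positive variance.
In polar coordinates, $B_i=4|\zeta_i|^2$ is exponential,
and $\Phi_i=\arg\zeta_i+\frac\pi2$ (mod $2\pi$) is uniform and independent of $B_i$.\qed

\subsection{Proof of Theorem \ref{linear}}

For $s\ge0$, let $a_i(s)=\alpha_ie^{-\tilde\tau_is}$ and $d(s)=b+(1-a_1(s))(1-a_2(s))$,
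where $b=-c_1c_2>0$.
Then $\det A^{(k)}=d(k^2)$ and $\tr A^{(k)}=a_1(k^2)+a_2(k^2)-2$.

\begin{itemize}
\item[\textit{(i)}]
Stability of mode $0$ gives $d(0)>0$, and $a_1+a_2<2$ on $[0,\infty)$.
All traces are thus negative, so an unstable mode $k$ has $d(k^2)<0$.
This forces $a_i(k^2)>1$ for some $i$.
On $[0,k^2]$ we then have $1-a_{i'}>a_i-1>0$; in particular $\alpha_{i'}<1<\alpha_i$.
If $\tau_i\ge\tau_{i'}$, then
\begin{align*}
d'=\tilde\tau_ia_i(1-a_{i'})-\tilde\tau_{i'}a_{i'}(a_i-1)>0\quad\text{on }[0,k^2],
\end{align*}
which is incompatible with $d(k^2)<0<d(0)$.

\item[\textit{(ii)}]
All traces are negative, because $\alpha_1+\alpha_2\le\beta_1+\beta_2<2$.
The function $\lambda\mapsto b-(\alpha_1-1)(1-\alpha_2/2)$ is continuous, is negative at $\lambda=0$,
and tends to $1$ at infinity.
Choose for $\lambda$ a positive root.
As $b>0$ and $0<\alpha_2<1$, we get $\alpha_1>1$ and
\begin{align*}
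(\alpha_1-1)(1-\alpha_2)<b<\alpha_1-1.
\end{align*}
The first inequality says that $d(0)>0$.
The second lets us choose $\tau_1>0$ with $a_1(2)=1+b$.
As $\tau_2\to\infty$, $d(s)$ tends to $a_1(2)-a_1(s)$ uniformly in $s\ge1$.
This limit is negative at $s=1$, and is at least $a_1(2)-a_1(4)>0$ for $s\ge4$.
Hence \eqref{H} holds for all large $\tau_2$.\qed
\end{itemize}

\section{Appendix}

\begin{lemma}\label{norms}
Assume \eqref{H}. Let $P^{(k)}=\proj_1$ for $k=\pm1$, and $P^{(k)}=0$ otherwise.
There are Hermitian inner products $(\cdot,\cdot)_k$ on $\BB C^2$, with norms $|\cdot|_k$,
such that for all $k\in\BB Z$, $z\in\BB C^2$ and $t\ge0$,
\begin{align*}
C^{-1}\norm z\le|z|_k\le C\norm z,\qquad
\R(z,A^{(k)}z)_k\le\mu|z|_k^2,\qquad
\norm{e^{tA^{(k)}}-e^{\mu t}P^{(k)}}\le C.
\end{align*}
\end{lemma}

\begin{proof}
We use only finitely many different norms, so the first estimate is automatic.
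For $k=\pm1$, take $|z|_k^2=\norm{\proj_1z}^2+\norm{\proj_2z}^2$.
The other two estimates then follow from $A^{(k)}=\mu\proj_1+\mu_2\proj_2$ and $\mu_2<0$.

For $k\ne\pm1$, both estimates follow if $t\mapsto|e^{tA^{(k)}}z|_k$ is nonincreasing for every $z$,
or equivalently if $\R(z,A^{(k)}z)_k\le0$.
For all but finitely many $k$, the diagonal entries of $A^{(k)}$ are negative.
For these, take $|z|_k^2=|c_2||z_1|^2+c_1|z_2|^2$.
The off-diagonal terms cancel, and
\begin{align*}
\R(z,A^{(k)}z)_k=|c_2|A^{(k)}_{11}|z_1|^2+c_1A^{(k)}_{22}|z_2|^2\le0.
\end{align*}
For the remaining $k\ne\pm1$, take $|z|_k^2=\int_0^\infty\norm{e^{sA^{(k)}}z}^2ds$.
The integral is finite because mode $k$ is stable,
and $|e^{tA^{(k)}}z|_k^2=\int_t^\infty\norm{e^{sA^{(k)}}z}^2ds$ is nonincreasing.
\end{proof}

\end{document}
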